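# A proof without Jacobians or group integrals of the singular value law for products of rectangular Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Ipsen and Kieburg found the joint density and all correlation functions of the squared singular values of a product of rectangular complex Gaussian matrices. We give a short elementary proof, for all dimensions and with the normalising constant. Multiplication by one Gaussian matrix acts on symmetric polynomials in the squared singular values. In the Schur basis this action is triangular, by Gram–Schmidt, and symmetric, by exchanging two Gaussian matrices. It is therefore diagonal, and the theorem follows.

## 1. The theorem

A *Gaussian* matrix or vector has independent entries with density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. Let
$$Y=X_M\cdots X_1,$$
where the $X_m$ are independent Gaussian matrices of sizes $N_m\times N_{m-1}$. Put $n=\min_m N_m$. Delete one occurrence of $n$ from the list $N_0,\dots,N_M$ and call the remaining numbers $n+\nu_1,\dots,n+\nu_M$.

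For a matrix $Z$ of rank $n$, let $s(Z)\in(0,\infty)^n$ list its nonzero squared singular values in uniformly random order. Write
$$\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \mu(z)=\prod_{m=1}^M\Gamma(z+\nu_m+1).$$

The function $\mu$ is analytic for $\operatorname{Re}z>-1-\min_m\nu_m$ and decays exponentially in vertical strips. For a polynomial $q$ and $z$ in this half-plane, Mellin inversion gives the pair
$$w_q(x):=\frac1{2\pi i}\int_{-i\infty}^{i\infty}q(\zeta)\mu(\zeta)\,x^{-\zeta-1}d\zeta,
\qquad \int_0^\infty x^zw_q(x)\,dx=q(z)\mu(z).\tag{1}$$
We name three cases:

- $w=w_q$ for $q=1$;
- $g_j=w_q$ for $q(z)=(z+\nu_1+1)\cdots(z+\nu_1+j)$;
- $Q_j=w_q$ for $q(z)=z(z-1)\cdots(z-j+1)$.

Finally, put
$$P_j(x)=\sum_{k=0}^j\frac{(-1)^{j-k}}{k!\,(j-k)!}\,\frac{x^k}{\mu(k)}.$$

**Theorem** (Akemann–Ipsen–Kieburg [1]).

**(i)** *The vector $s(Y)$ has density*
$$p(s)=\frac1C\,\Delta(s)\det[g_{j-1}(s_i)]_{i,j=1}^n,\qquad C=n!\prod_{j=0}^{n-1}j!\,\mu(j).$$

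**(ii)** *For $1\le k\le n$, the $k$-point correlation function is*
$$\frac{n!}{(n-k)!}\int p(s)\,ds_{k+1}\cdots ds_n=\det[K(s_i,s_j)]_{i,j=1}^k,
\qquad K(x,y)=\sum_{j=0}^{n-1}P_j(x)Q_j(y).$$

*In particular, the law does not depend on the order of $N_0,\dots,N_M$.*

These are the formulas of [1], with $\Delta$ oriented so that $p\ge0$. Indeed, substituting $u=-\zeta-1$ in (1) gives the defining integrals of the Meijer functions
$$g_j(x)=G^{M,0}_{0,M}\Big({-\atop \nu_M,\dots,\nu_2,\nu_1+j}\,\Big|\,x\Big),\qquad
Q_j(x)=(-1)^jG^{M,1}_{1,M+1}\Big({-j\atop \nu_M,\dots,\nu_1,0}\,\Big|\,x\Big),$$
and comparing coefficients gives
$$P_j(x)=\frac{(-1)^j}{j!\,\mu(0)}\;{}_1F_M(-j;\,1+\nu_1,\dots,1+\nu_M;\,x).$$

## 2. Earlier proofs and what is new

Akemann, Kieburg and Wei [2] proved the square case. The proof in [1] uses the Jacobian of the singular value decomposition, the Harish-Chandra–Itzykson–Zuber (HCIZ) integral and a two-matrix model. It assumes $N_0=n$ and refers to Ipsen and Kieburg [3] for the general case. Kuijlaars and Zhang [4] treat the kernel by contour integrals and multiple orthogonal polynomials.

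The shortest earlier proof of (i) that I know is due to Kuijlaars and Stivigny [5]. They find the effect of one Gaussian factor from two matrix Jacobians and the HCIZ integral, all three quoted. They then iterate with Andréief's identity, starting from the known case $M=1$.

Other routes replace HCIZ by different tools.

- Forrester, Ipsen and Liu [6, Appendix A] give a proof by rank-one deformations. This method avoids group integrals. It needs the joint density of the roots of a secular equation and repeated integration over interlacing eigenvalues.
- Kieburg, Kuijlaars and Stivigny [7] obtain the Gaussian step as a limit of their theorem on truncated unitary matrices, which they prove by matrix integrals. Borodin, Gorin and Strahov [8] relate such products to Schur processes.
- Kieburg and Kösters [9] use the spherical transform on $\mathrm{GL}_n(\mathbb C)$.

**What is new is the proof.** It computes no matrix or eigenvalue Jacobian and no integral over a group. It uses no representation theory, interlacing or induction on $n$. It does not assume the case $M=1$, and it treats every ordering of the dimensions at once. The work done elsewhere by the Jacobians and HCIZ is done here by two short lemmas, both proved in full.

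Several ingredients have a history. The identity in Lemma 1 is classical [10, 11] and is usually derived from group characters. Takemura [12] developed zonal polynomials, including the complex ones, as eigenvectors of a triangular Wishart expectation operator, and the first half of our proof of Lemma 1 follows his idea. Combining triangularity with symmetry against the Cauchy kernel is familiar from Macdonald [13, Chapter VI]. Here the symmetry is read off from a single Gaussian expression, and the resulting eigenvalues are used to derive the singular value law. I have not found this derivation in the literature.

## 3. Two textbook facts

**(A) Schur polynomials** [13, I.2–I.4]. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition, with $\lambda_{n+1}=0$. With $e_k$ the elementary symmetric polynomials, put
$$S_\lambda(x)=\frac{\det[x_i^{\lambda_j+n-j}]}{\det[x_i^{n-j}]},\qquad
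\Pi_\lambda(x)=\prod_{k=1}^n e_k(x)^{\lambda_k-\lambda_{k+1}}.$$
Both are symmetric and homogeneous, with lexicographically leading term $x^\lambda$. Subtracting leading terms shows that each family is a basis of the symmetric polynomials. In either basis, a homogeneous symmetric polynomial with leading term $cx^\lambda$ equals $c$ times the element indexed by $\lambda$, plus a combination of elements with smaller index.

*Cauchy's identity* states that
$$\sum_{|\lambda|=d}S_\lambda(x)S_\lambda(y)=\sum_{\substack{k_{ij}\ge0\\ \sum k_{ij}=d}}\ \prod_{i,j=1}^n(x_iy_j)^{k_{ij}}.\tag{2}$$
It follows from Cauchy's determinant
$$\det\big[(1-x_iy_j)^{-1}\big]=\Delta(x)\Delta(y)\prod_{i,j}(1-x_iy_j)^{-1}$$
by expanding in geometric series and applying Cauchy–Binet.

**(B) Moments.** A finite signed measure $\sigma$ on $\mathbb R^n$ is zero if all its moments vanish and $\int e^{\varepsilon|x|}\,d|\sigma|<\infty$ for some $\varepsilon>0$. Indeed, its Fourier transform is analytic near $\mathbb R^n$ and has zero Taylor series at the origin.

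## 4. One Gaussian factor

Fix an integer $\nu\ge0$. Let $X$ be an $(n+\nu)\times n$ Gaussian matrix with columns $u_1,\dots,u_n$. For a symmetric function $F$ and $a\in(0,\infty)^n$, define
$$T_\nu F(a)=\mathbb E\,F\big(s(XA^{1/2})\big),\qquad A=\operatorname{diag}(a).$$
This is symmetric in $a$ because the columns are exchangeable. In this section $s=s(XA^{1/2})$.

**Lemma 1.** *We have $T_\nu S_\lambda=c_\lambda S_\lambda$, where*
$$c_\lambda=\prod_{j=1}^n\frac{(\nu+\lambda_j+n-j)!}{(\nu+n-j)!}.$$

*Proof.* **The operator is triangular.** Let $X_I$ consist of the columns indexed by $I$. Summing the principal minors of $A^{1/2}X^*XA^{1/2}$ gives
$$e_k(s)=\sum_{|I|=k}\det(X_I^*X_I)\prod_{i\in I}a_i .$$
Let $r_j$ be the squared distance from $u_j$ to the span of $u_1,\dots,u_{j-1}$. By Gram–Schmidt, the leading term of $e_k(s)$ as a polynomial in $a$ is $r_1\cdots r_k\,a_1\cdots a_k$.

Hence $\Pi_\lambda(s)$, and by (A) also $S_\lambda(s)$, is a homogeneous polynomial in $a$ with leading term $r^\lambda a^\lambda$. Its coefficients are polynomials in Gaussian variables, so they are integrable.

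Given $u_1,\dots,u_{j-1}$, the variable $r_j$ is the squared length of a Gaussian vector of dimension $\nu+n-j+1$. So the $r_j$ are independent gamma variables with these shape parameters, and $\mathbb E\,r^\lambda=c_\lambda$. By (A),
$$T_\nu S_\lambda=\sum_{|\rho|=|\lambda|}t_{\lambda\rho}S_\rho,\qquad t_{\lambda\lambda}=c_\lambda,\qquad t_{\lambda\rho}=0\ \text{ for }\rho>\lambda .$$

**The operator is symmetric.** Let $v_1,\dots,v_n$ be the columns of an independent copy of $X$. For $b\in(0,\infty)^n$ put
$$H=\sum_{i,j}a_ib_j\,|u_i^*v_j|^2=\sum_j b_j\,v_j^*(XAX^*)v_j .$$
The first expression shows that the law of $H$ is unchanged when $a$ and $b$ are exchanged.

In the second expression, condition on $X$ and diagonalise $XAX^*$. Then $H$ has the conditional law of $\sum_{i,j}s_ib_j\xi_{ij}$, where the $\xi_{ij}$ are independent standard exponential variables. Since $\mathbb E\,\xi_{ij}^k=k!$, the multinomial theorem and (2) give
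$$\frac{\mathbb E\,H^d}{d!}=\mathbb E\sum_{|\lambda|=d}S_\lambda(s)S_\lambda(b)
=\sum_{|\lambda|=|\rho|=d}t_{\lambda\rho}\,S_\rho(a)S_\lambda(b).$$
The left side is symmetric under $a\leftrightarrow b$, so $t_{\lambda\rho}=t_{\rho\lambda}$. A symmetric triangular matrix is diagonal. ∎

The next lemma says that, after weighting by $\Delta$, a Gaussian factor multiplies the $n$ coordinates by independent gamma variables.

**Lemma 2.** *Put $\kappa_\nu=\prod_{j=0}^{n-1}(\nu+j)!$. For every $a\in(0,\infty)^n$ and every bounded symmetric Borel function $F$,*
$$\kappa_\nu\,\Delta(a)\,T_\nu F(a)=\int_{(0,\infty)^n}(\Delta F)(a_1t_1,\dots,a_nt_n)\prod_{i=1}^n t_i^\nu e^{-t_i}\,dt,\tag{3}$$
*where $\Delta F$ is the pointwise product.*

*Proof.* First take $F=S_\lambda$, so that $(\Delta F)(x)=\pm\det[x_i^{\lambda_j+n-j}]$. Integrating row by row multiplies column $j$ by $(\nu+\lambda_j+n-j)!$. The right side of (3) is therefore $\kappa_\nu c_\lambda\Delta(a)S_\lambda(a)$, which equals the left side by Lemma 1. So (3) holds for all symmetric polynomials.

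For fixed $a$, each side of (3) is the integral of $F$ against a finite signed measure. Average these two measures over permutations of the coordinates. They then have the same moments. Both have an exponential moment: this is clear on the right, and on the left $\sum_i s_i=\sum_i a_i|u_i|^2$. By (B), they are equal. ∎

## 5. Proof of the theorem

### The joint density

Let $Z$ be a fixed matrix of rank $n$. Write $Z=UA^{1/2}V^*$, where $U$ and $V$ have $n$ orthonormal columns. If $X$ is Gaussian with $n+\nu$ rows, then $XU$ is an $(n+\nu)\times n$ Gaussian matrix. Hence $XZ$ has rank $n$ almost surely, and
$$\mathbb E\,F(s(XZ))=T_\nu F(s(Z)).$$
Taking adjoints gives the same statement for $ZX$ when $X$ has $n+\nu$ columns.

Now build $Y$ by starting from $I_n$ at the position of the deleted dimension and attaching the factors one at a time, on the left or on the right. Each remaining dimension occurs once as the new outer dimension. By independence,
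$$\mathbb E\,F(s(Y))=TF(1,\dots,1),\tag{4}$$
where $T$ is the composition of $T_{\nu_1},\dots,T_{\nu_M}$ in some order.

Apply (3) $M$ times. Each $a_i$ is multiplied by a product of $M$ variables with weights $t^{\nu_m}e^{-t}\,dt$. The induced measure of this product has Mellin transform $\mu(z)$, so by (1) it is $w(x)\,dx$. With $\kappa=\prod_m\kappa_{\nu_m}=\prod_{j=0}^{n-1}\mu(j)$, we get
$$\kappa\,\Delta(a)\,TF(a)=\int F(s)\,\Delta(s)\prod_{j=1}^n a_j^{-1}w(s_j/a_j)\,ds .$$
Since $F\Delta$ is antisymmetric, for distinct $a_j$ this reads
$$TF(a)=\frac1{n!\,\kappa}\int F(s)\,\Delta(s)\,\frac{\det[a_j^{-1}w(s_i/a_j)]}{\Delta(a)}\,ds.\tag{5}$$

Take $F$ continuous with compact support in $(0,\infty)^n$, and let $a\to(1,\dots,1)$. Each $T_\nu$ preserves bounded continuous functions, by dominated convergence. So the left side of (5) tends to (4).

For the right side, column operations give the usual divided-difference formula for smooth functions $f_i$:
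$$\frac{\det[f_i(a_j)]}{\Delta(a)}=\det\big[f_i[a_1,\dots,a_j]\big]\longrightarrow\det\Big[\frac{f_i^{(j-1)}(1)}{(j-1)!}\Big].$$
In our case,
$$f_i(t)=t^{-1}w(s_i/t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}t^z\mu(z)\,s_i^{-z-1}\,dz,$$
so $f_i^{(j)}(1)=Q_j(s_i)$. The convergence is uniform for $s$ in the support of $F$, because $w$ is smooth on $(0,\infty)$. Such $F$ determine a symmetric measure, so $s(Y)$ has density
$$p(s)=\frac1C\,\Delta(s)\det[Q_{j-1}(s_i)]_{i,j=1}^n.\tag{6}$$

Both $Q_j$ and $g_j$ have the form $w_q$ with $q$ monic of degree $j$, and $w_q$ is linear in $q$. Column operations therefore give $\det[Q_{j-1}(s_i)]=\det[g_{j-1}(s_i)]$. This proves (i).

### The correlation functions

By (1),
$$\int_0^\infty P_i(x)Q_j(x)\,dx=\sum_{k=0}^i\frac{(-1)^{i-k}\,k(k-1)\cdots(k-j+1)}{k!\,(i-k)!}
=\frac{d^j}{dt^j}\frac{(t-1)^i}{i!}\bigg|_{t=1}=\delta_{ij}.$$
Consequently
$$\int K(y,y)\,dy=n,\qquad \int K(x,y)K(y,x')\,dy=K(x,x').$$
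The leading coefficient of $P_j$ is $1/(j!\,\mu(j))$, so (6) becomes
$$p(s)=\frac1{n!}\det[P_{j-1}(s_i)]\,\det[Q_{j-1}(s_i)]=\frac1{n!}\det[K(s_i,s_j)]_{i,j=1}^n .$$

We finish with the standard Dyson–Gaudin–Mehta integration step [14]. Put $K_k=[K(s_i,s_j)]_{i,j\le k}$ and $y=s_{k+1}$. Expanding along the last row and column,
$$\det K_{k+1}=K(y,y)\det K_k-\sum_{i,j\le k}K(y,s_i)\,(\operatorname{adj}K_k)_{ij}\,K(s_j,y).$$
Therefore
$$\int\det K_{k+1}\,dy=n\det K_k-\operatorname{tr}\big((\operatorname{adj}K_k)K_k\big)=(n-k)\det K_k .$$
Integrating out $s_n,\dots,s_{k+1}$ proves (ii).

Finally, (6) depends on the dimensions only through $n$ and $\mu$, so their order is irrelevant. ∎

**Remark (moments).** The moment formula of [1] also follows. For real $\ell>-1-\min_m\nu_m$, apply (1) to $\int x^\ell K(x,x)\,dx$ and use $\sum_{i=0}^r(-1)^i\binom{\ell}{i}=(-1)^r\binom{\ell-1}{r}$. This gives
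$$\mathbb E\sum_{i=1}^n s_i(Y)^\ell=\sum_{k=0}^{n-1}(-1)^{n-1-k}\binom{k+\ell}{k}\binom{\ell-1}{n-1-k}\frac{\mu(k+\ell)}{\mu(k)}.$$
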